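\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\reg}{\mathrm{reg}}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Pic}{Pic}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Relative Prym varieties are irreducible symplectic]{Relative Prym varieties are irreducible symplectic: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Brakkee, Camere, Grossi, Pertusi, Sacc\`a and Viktorova gave conditions under which the relative Prym variety of a K3 double cover of a rational surface is an irreducible symplectic variety. We give a short proof of their theorem, with fewer hypotheses. A dimension count shows that the Abel--Prym map from the Hilbert scheme of points is defined, and takes values in the smooth locus, outside a subset of codimension two. It therefore lifts to every quasi-\'etale cover, and no fundamental group has to be computed. We also show that the smooth locus need not be simply connected.
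\end{abstract}

\maketitle

\section{Introduction}

\subsection{Irreducible symplectic varieties}
Irreducible symplectic varieties are one of the three kinds of factors in the singular Beauville--Bogomolov decomposition \cite{GKP,HP}. Examples come from moduli spaces of sheaves \cite{PR}, from finite quotients (see \cite{Ca} and the references there) and from compactified Lagrangian fibrations \cite{MT,ASF,BCG,LLX}. Irreducibility is usually hard to check, because it is a condition on the holomorphic forms of all quasi-\'etale covers. In this paper we check it for relative Prym varieties by showing that one Hilbert scheme dominates all these covers.

\subsection{Relative Prym varieties}\label{sec:intro}
Let $S$ be a complex K3 surface with an anti-symplectic involution $i$. Let $f\colon S\to T=S/i$ be the quotient map and $B\subset T$ its branch curve. Let $C\subset T$ be a smooth ample curve such that $D=f^*C$ is smooth. The relative Prym variety $\cP_D\to|C|$ compactifies the family of Prym varieties of the double covers $f^*\Gamma\to\Gamma$, for $\Gamma\in|C|$ general. It was introduced by Markushevich and Tikhomirov \cite{MT} for del Pezzo surfaces of degree $2$. Enriques surfaces were treated in \cite{ASF}, and further del Pezzo surfaces in \cite{Ma,SS}.

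The general case is the subject of the paper \cite{BCG} by Brakkee, Camere, Grossi, Pertusi, Sacc\`a and Viktorova.\footnote{All references to \cite{BCG} are to its arXiv version, which we have not compared with the journal version.} Their main result \cite[Theorem~1.4]{BCG} says that $\cP_D$ is an irreducible symplectic variety of dimension $2(g(D)-g(C))$ if $(S,i)$ is very general and
\begin{enumerate}[(1)]
\item $|C|$ and $|D|$ are very ample;
\item $C.B>2$;
\item $(C^2,C.B)\neq(4,4)$;
\item $|C|$ is $2$-connected, that is, $C_1.C_2\geq2$ whenever $C_1+C_2\in|C|$ with $C_1,C_2$ effective and nonzero;
\item $B^2>0$, or $C$ is not hyperelliptic.
\end{enumerate}
We prove the following two statements. Neither requires $(S,i)$ to be very general.

\begin{theorem}\label{thm:codim}
Assume that $B\neq\emptyset$ and that the curves $\Gamma\in|C|$ for which $f^*\Gamma$ is not integral form a subset of codimension at least $2$. Then $\cP_D$ is an irreducible symplectic variety of dimension $2(g(D)-g(C))$.
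\end{theorem}

\begin{theorem}\label{thm:main}
Assume that $B\neq\emptyset$ and that $|C|$ is very ample and $2$-connected. Then $\cP_D$ is an irreducible symplectic variety of dimension $2(g(D)-g(C))$. In particular, this holds under conditions \textup{(1)--(5)}.
\end{theorem}

Put $n=g(D)-g(C)$. A general $Z\in S^{[n]}$ lies on a unique curve $D_Z\in f^*|C|$, and the \emph{Abel--Prym map}
\[
\varphi\colon S^{[n]}\dashrightarrow\cP_D,\qquad Z\longmapsto\cO_{D_Z}(Z-iZ),
\]
is dominant. This map is not new: it is the one of \cite[Proposition~3.17]{BCG}, and it goes back to \cite[Lemma~5.2]{MT} and \cite[Theorem~8.1]{ASF}. In \cite{BCG}, following the strategy of Perego and Rapagnetta \cite{PR}, it bounds the forms on $\cP_D$ itself. The covers are handled by a separate and much longer computation of $\pi_1((\cP_D)_{\reg})$.

Our main observation, Proposition~\ref{prop:AP}, is that $\varphi$ sends the complement of a subset of codimension $2$ into the smooth locus. That complement is simply connected, so $\varphi$ lifts to every quasi-\'etale cover and bounds the forms there too. This replaces Leibman's theorem, the study of degenerate Prym varieties and of tangencies with $B$, and the Picard--Lefschetz computation of \cite[\S\S2,\,4,\,6]{BCG}.

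The same observation shows that the symplectic form extends to a resolution of $\cP_D$, and a short argument with Poisson brackets shows that it is non-degenerate. Thus we do not need to know that the ambient moduli space of sheaves is normal, symplectic or simply connected. Nor do we use the minimal model program or the decomposition theorem, on which the general irreducibility criterion of Liu, Liu and Xu \cite[Theorem~1.1]{LLX} rests.

Section~\ref{sec:prelim} recalls the construction and the results we quote. Theorem~\ref{thm:codim} is proved in Sections~\ref{sec:sympl} and~\ref{sec:AP}, and Theorem~\ref{thm:main} in Section~\ref{sec:nonint}. Section~\ref{sec:ex} is not needed for these proofs. It shows that $(\cP_D)_{\reg}$ is not simply connected when $B$ has at least three components. Hence \cite[Theorem~4.1]{BCG} needs a further hypothesis, and a proof of the main theorem in full generality has to allow for nontrivial covers.

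\section{Preliminaries}\label{sec:prelim}

We keep the notation of Section~\ref{sec:intro} and assume from now on that $B\ne\emptyset$. Varieties are irreducible.

\subsection{The double cover}
The surface $T$ is smooth and rational, $B\in|-2K_T|$ is smooth, and $f_*\cO_S=\cO_T\oplus\omega_T$. So the eigenspace decomposition of $H^0(S,D)$ is $H^0(T,C)\oplus H^0(T,K_T+C)$. We have $h^0(S,D)=g(D)+1$, and $h^0(T,K_T+C)=g(C)$ because $p_g(T)=q(T)=0$. Together with adjunction, this gives
\begin{equation}\label{eq:n}
\dim|C|=n=g(D)-g(C)=\tfrac12C^2+\tfrac14C.B .
\end{equation}
Note that $C.B>0$, since $C$ is ample. For $t\in|C|$, let $D_t\subset S$ be the pullback of the corresponding curve. Let $U\subset U'\subset|C|$ be the nonempty open sets over which $D_t$ is smooth, respectively integral.

\subsection{The relative Prym variety}
Let $M$ be the projective moduli space of pure one-dimensional sheaves on $S$ with $c_1=D$ and $\chi=1-g(D)=-D^2/2$, semistable with respect to $D$. Its points correspond to polystable sheaves, and the Fitting support is a morphism $\supp\colon M\to|D|$. The open set $M^s$ of stable sheaves contains all sheaves with integral support. The fibre over a smooth curve is its Jacobian. The construction rests on two facts.
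\begin{itemize}
\item A nonempty moduli space of stable one-dimensional sheaves on $S$ with $c_1=D'$ is smooth of pure dimension $(D')^2+2$ and carries a symplectic form \cite{Muk,HL}. We write $\sigma_M$ for this form on $M^s$.
\item The rule $\tau(F)=\mathcal{E}xt^1_S(i^*F,\cO_S(-D))$ defines a regular involution of $M$ which preserves $M^s$ and $\sigma_M$ and covers the action of $i$ on $|D|$. For a line bundle $L$ on $D_t$ one has $\tau(L)=i^*L^{-1}$. See \cite[\S3, in particular Lemmas~3.6, 3.7 and Proposition~3.11]{ASF}. There $i$ has no fixed points, but these statements use only that $i$ is anti-symplectic and preserves the class of $D$.
\end{itemize}
The fixed locus $\Fix(\tau)\cap M^s$ is smooth. At each of its points the two eigenspaces of $d\tau$ are $\sigma_M$-orthogonal, so $\sigma_M$ restricts to a symplectic form $\sigma$ on it.

\begin{definition}[\cite{MT,ASF,BCG}]
Let $\cP^s$ be the connected component of $\Fix(\tau)\cap M^s$ containing the sheaves $\cO_{D_t}$, $t\in U$. The \emph{relative Prym variety} $\cP_D$ is the normalization of the closure of $\cP^s$ in $M$.
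\end{definition}

Thus $\cP^s$ is a smooth dense open subset of $\cP_D$. Since $f^*|C|$ is a connected component of the fixed locus of $i$ on $|D|$, the support induces a morphism $\eta\colon\cP_D\to|C|$. Over $U$, the fixed locus of $\tau$ is a topologically locally trivial bundle of groups $\ker(1+i^*)\subset J(D_t)$. Their identity components are the Prym varieties
\[
P_t=(1-i^*)J(D_t),\qquad \dim P_t=n .
\]
These form one connected component of the bundle, which must be $\eta^{-1}(U)$. Hence $\dim\cP_D=2n$.

\subsection{Quoted results}
We use the following general theorems.
\begin{enumerate}[(A)]
\item\label{Hilb} The Hilbert scheme $S^{[n]}$ is a simply connected smooth projective variety of dimension $2n$, and its algebra of holomorphic forms is generated by one $2$-form \cite[Th\'eor\`eme~3 and Proposition~3]{Be83}. The subschemes whose support is a given set of $k$ points form a subset of dimension $n-k$ \cite{Br}.
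\item\label{purity} A finite surjective morphism from a normal variety to a smooth one is \'etale if it is \'etale in codimension one \cite[X.3.1]{SGA1}.
\item\label{Kaledin} A Poisson bracket on a finitely generated domain over $\mathbb C$ extends to its integral closure \cite[Theorem~1.5]{Ka}.
\item\label{Lefschetz} Outside a closed subset of codimension at least $2$, every member of a very ample linear system on a smooth projective surface is smooth or has one node as its only singularity \cite[\S2.1.1]{Vo}.
\end{enumerate}

\section{Symplectic varieties}\label{sec:sympl}

In this section we give a criterion for irreducibility with two hypotheses, and verify the first one for $\cP_D$.

\subsection{A criterion}
A \emph{reflexive form} on a normal variety is a regular form on its smooth locus. A \emph{quasi-\'etale cover} is a finite surjective morphism of normal varieties which is \'etale in codimension one.

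\begin{definition}[\cite{Be00,GKP}]
A normal variety $P$ is \emph{symplectic} if $P_{\reg}$ carries a symplectic form $\sigma$ which extends to a regular form on every resolution of $P$. It is \emph{irreducible symplectic} if moreover it is projective and, for every quasi-\'etale cover $q\colon Y\to P$, the form $q^*\sigma$ generates the algebra of reflexive forms on $Y$.
\end{definition}

\begin{proposition}\label{prop:criterion}
Let $P$ be a normal projective variety of dimension $2n$, and let $\sigma$ be an algebraic symplectic form on a dense open set $P^\circ\subset P_{\reg}$. Assume that
\begin{enumerate}[\upshape(a)]
\item the bivector $\sigma^{-1}$ is regular on $P_{\reg}$;
\item there is a dominant morphism $\varphi\colon X^\circ\to P^\circ$, where $X^\circ$ is an open subset of $X=S^{[n]}$ whose complement has codimension at least $2$.
\end{enumerate}
Then $P$ is an irreducible symplectic variety.
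\end{proposition}

\begin{proof}
By \ref{Hilb} and the assumption on the codimension, $X^\circ$ is simply connected and every regular form on it extends to $X$. In particular the nonzero $2$-form $\varphi^*\sigma$ extends to $X$, and it generates the algebra of regular forms on $X^\circ$.

We first show that $P$ is symplectic. Let $\widetilde P\to P$ be a resolution. Resolving the map $X\dashrightarrow\widetilde P$ gives a generically finite surjection $h\colon\widetilde X\to\widetilde P$, with $\widetilde X$ smooth, such that $h^*\sigma$ is regular. Any prime divisor $E\subset\widetilde P$ is dominated by a prime divisor of $\widetilde X$. At a general point of the latter, $h$ is given in local analytic coordinates by
\[
(x_1,x_2,\dots,x_{2n})\longmapsto(x_1^e,x_2,\dots,x_{2n}),
\]
and $E$ is the first coordinate hyperplane. A pole of $\sigma$ of order $m\geq1$ along $E$ would give a pole of $h^*\sigma$ of order at least $em-(e-1)\geq1$. So $\sigma$ is regular on $\widetilde P$, and hence on $P_{\reg}$. By (a) it has a regular inverse on $P_{\reg}$, so it is non-degenerate there.

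Now let $q\colon Y\to P$ be a quasi-\'etale cover. By \ref{purity} it is \'etale over $P^\circ$. Its pullback to the simply connected variety $X^\circ$ is a trivial cover, so $\varphi=q\circ\psi$ for a morphism $\psi\colon X^\circ\to Y_{\reg}$. The image of $\psi$ has dimension $2n$, so $\psi$ is dominant. Hence $\psi^*$ embeds the algebra of reflexive forms on $Y$ into the algebra of regular forms on $X^\circ$. It sends $q^*\sigma$ to the generator $\varphi^*\sigma$, so $q^*\sigma$ is a generator too.
\end{proof}

\begin{remark}
It is essential that $\varphi$ takes values in the smooth locus. For $n\ge2$ the variety $\Sym^nS$ is dominated by $S^{[n]}$, but its cover $S^n$ shows that it is not irreducible symplectic.
\end{remark}

\subsection{The Poisson bivector of the relative Prym variety}
The only information we need about the boundary of $M^s$ is its dimension.

\begin{lemma}\label{lem:ss}
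We have $\dim(M\setminus M^s)\leq D^2=\dim M^s-2$.
\end{lemma}

\begin{proof}
A point of $M\setminus M^s$ is a direct sum of stable sheaves $F_1,\dots,F_r$ of the same slope, with $r\geq2$. Put $D_k=c_1(F_k)$. The condition on slopes says that $D.D_k=-2\chi(F_k)$. Since $0<D.D_k<D^2$, the Hodge index theorem gives
\[
D_k^2\leq (D.D_k)^2/D^2<D.D_k .
\]
Both ends are even, so $D_k^2+2\leq D.D_k$. For each of the countably many choices of numerical invariants, these direct sums therefore depend on at most $\sum_k(D_k^2+2)\leq D^2$ parameters.
\end{proof}

The next proof uses the standard Poisson structure on a fixed locus; see \cite[\S2]{Bo}, where it also appears together with Kaledin's theorem \ref{Kaledin}.

\begin{proposition}\label{prop:poisson}
The bivector $\sigma^{-1}$ on $\cP^s$ is regular on $(\cP_D)_{\reg}$.
\end{proposition}

\begin{proof}
Let $M^\circ$ be the connected component of $M^s$ containing $\cP^s$, and let $\widehat M$ be the normalization of its closure in $M$. Then $\tau$ acts on $\widehat M$, and $\widehat M\setminus M^\circ$ has codimension at least $2$ by Lemma~\ref{lem:ss}. The closure $Q$ of $\cP^s$ in $\widehat M$ is fixed pointwise by $\tau$. It is finite and birational over the closure of $\cP^s$ in $M$, so its normalization is $\cP_D$.

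Consider the Poisson bracket $\{a,b\}=\sigma^{-1}(da,db)$ on the function field of $Q$. We claim that it preserves $\cO_Q$. Every point of $Q$ has a $\tau$-invariant affine neighbourhood $V\subset\widehat M$. By averaging, any $a,b\in\cO(Q\cap V)$ lift to $\tau$-invariant functions $\tilde a,\tilde b\in\cO(V)$. The function $c=\sigma_M^{-1}(d\tilde a,d\tilde b)$ is regular on $V\cap M^\circ$, hence on $V$ by normality. At a point of $\cP^s\cap V$, the differentials $d\tilde a$ and $d\tilde b$ vanish on the $(-1)$-eigenspace of $d\tau$, which is the orthogonal complement of the tangent space to $\cP^s$. Therefore $\{a,b\}=c|_{Q\cap V}$, and the claim follows.

A bracket on a domain has a unique extension to the fraction field, so \ref{Kaledin} shows that our bracket preserves $\cO_{\cP_D}$ as well. The coefficients of $\sigma^{-1}$ at a smooth point of $\cP_D$ are brackets of local coordinates, so they are regular.
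\end{proof}

\section{The Abel--Prym map in codimension one}\label{sec:AP}

We now verify hypothesis (b) of Proposition~\ref{prop:criterion}.

\begin{proposition}\label{prop:AP}
Assume that $|C|\setminus U'$ has codimension at least $2$ in $|C|$. Then there is a dominant morphism $\varphi\colon X^\circ\to\cP^s$, where $X^\circ$ is an open subset of $X=S^{[n]}$ whose complement has codimension at least $2$.
\end{proposition}

\begin{proof}
Consider the closed set
\[
I=\{(Z,t)\in X\times|C|\mid Z\text{ is a subscheme of }D_t\},
\]
with its projection $p\colon I\to X$. Let $I^\circ\subset I$ be the open subset where $D_t$ is integral and $Z$ lies in its smooth locus, and let $I_U\subset I^\circ$ be the part lying over $U$. Over $I^\circ$, the subschemes $Z$ and $iZ$ form relative Cartier divisors on the family of curves $D_t$. Line bundles on integral curves are stable, so we get a morphism
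\[
\alpha\colon I^\circ\to\Fix(\tau)\cap M^s,\qquad(Z,t)\longmapsto\cO_{D_t}(Z-iZ).
\]

\emph{Step 1: a dimension count.}
By \ref{Hilb}, the subschemes $Z\in X$ supported at exactly $k$ points of a given curve depend on $k+(n-k)=n$ parameters. They depend on at most $n-1$ parameters if one of the points is required to lie in a given finite set. Thus all fibres of $I\to|C|$ have dimension at most $n$. The set $I_U$ has fibres $\Sym^nD_t$ and is irreducible of dimension $2n$, whereas
\begin{equation}\label{eq:dims}
\dim(I\setminus I_U)\leq2n-1,\qquad\dim(I\setminus I^\circ)\leq2n-2 .
\end{equation}
To see the second bound, note that the part of $I\setminus I^\circ$ over $|C|\setminus U'$ has dimension at most $(n-2)+n$. The rest lies over $U'\setminus U$, and there $Z$ meets the finite singular set of $D_t$. So it has dimension at most $(n-1)+(n-1)$.

\emph{Step 2: the morphism $\varphi$.}
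The fibre $p^{-1}(Z)$ is the projectivized kernel of the restriction map $H^0(T,C)\to H^0(Z,\cO_Z(D))$. These spaces have dimensions $n+1$ and $n$, so the fibre is a nonempty linear space. Since $\dim I=\dim X$, it is a single point $\gamma(Z)$ for general $Z$. As $X$ is smooth, the rational map $\gamma\colon X\dashrightarrow|C|$ is regular outside a closed subset of codimension at least $2$. Its graph lies in $I$, because $I$ is closed.

Let $X^\circ$ be the domain of $\gamma$ with the closed set $p(I\setminus I^\circ)$ removed. By \eqref{eq:dims}, its complement in $X$ has codimension at least $2$. We define
\[
\varphi\colon X^\circ\to\Fix(\tau)\cap M^s,\qquad\varphi(Z)=\alpha(Z,\gamma(Z)).
\]

\emph{Step 3: the image of $\varphi$.}
Fix $t\in U$, and consider the irreducible closed subsets
\[
W_k=\{\cO_{D_t}(Z-iZ)\mid Z\in\Sym^kD_t\}\subset\ker(1+i^*),\qquad k\geq0 .
\]
They satisfy $W_{k+1}=W_k+W_1$. Since $C.B>0$, the involution $i$ has a fixed point on $D_t$, so $0\in W_1$. Hence the $W_k$ form an increasing chain in the identity component $P_t$. Their union is all of $P_t=(1-i^*)J(D_t)$, because $(1-i)(Z-Z')=(1-i)(Z+iZ')$ for effective divisors $Z,Z'$. The chain is constant as soon as two consecutive terms agree, and until then the dimension grows at each step. Therefore $W_n=P_t$.

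It follows that $\alpha(I_U)=\eta^{-1}(U)$, which is dense in $\cP^s$. The graph of $\gamma|_{X^\circ}$ has dimension $2n$, so by \eqref{eq:dims} it contains a dense open subset of $I_U$. Thus $\varphi$ maps a dense open subset of $X^\circ$ onto a dense subset of $\cP^s$. As $\cP^s$ is closed in $M^s$, it contains all of $\varphi(X^\circ)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:codim}]
Apply Proposition~\ref{prop:criterion} to $P=\cP_D$ and $P^\circ=\cP^s$. Its hypotheses hold by Propositions~\ref{prop:poisson} and~\ref{prop:AP}.
\end{proof}

\section{Curves with non-integral preimage}\label{sec:nonint}

It remains to check the hypothesis of Theorem~\ref{thm:codim} when $|C|$ is very ample and $2$-connected. The count of split curves below is a variant of \cite[Proposition~5.4]{BCG}, with the Hodge index theorem in place of the assumption that $(S,i)$ is very general.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
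The system $|C|$ embeds $T$ in $\mathbb P^n$, so $n\geq2$. We must show that the curves $\Gamma\in|C|$ with $f^*\Gamma$ not integral form a set of dimension at most $n-2$.

A curve whose only singularity is at most one node is reduced, and any decomposition $C_1+C_2$ of it has $C_1.C_2\leq1$. If it belongs to the $2$-connected system $|C|$, it is therefore integral. By \ref{Lefschetz} we may thus assume that $\Gamma$ is integral. We may also discard the finitely many components of $B$.

Then $f^*\Gamma$ is reduced. If it is not integral, it equals $A+iA$ for an integral curve $A$ mapping birationally onto $\Gamma$. We have $A.D=D^2/2=C^2$, so the Hodge index theorem gives $A^2\leq C^2/2$. We claim that $A^2<2n-4$.
\begin{itemize}
\item If $n\geq4$, then $C^2/2<n\leq2n-4$ by \eqref{eq:n}.
\item If $n=3$, then $T$ is a smooth rational surface in $\mathbb P^3$, so $C^2\leq3$.
\item If $n=2$, then $\Gamma$ is a line in $\mathbb P^2$, so $A\cong\mathbb P^1$ and $A^2=-2$.
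\end{itemize}
An integral curve on a K3 surface satisfies $\dim|A|=A^2/2+1$, and the claim shows that this integer is at most $n-2$. Now $\Gamma$ lies in the image of the morphism $|A|\to f^*|C|$, $A'\mapsto A'+iA'$, and there are only countably many linear systems on $S$. This gives the required bound, and Theorem~\ref{thm:codim} applies.
\end{proof}

\section{Examples with nontrivial covers}\label{sec:ex}

Theorem~\ref{thm:main} applies to every sufficiently large multiple $C\sim mH$ of an ample class on $T$. Indeed, if $C_1+C_2\in|C|$ and $0<C.C_1\leq C.C_2$, the Hodge index theorem gives $C_1^2\leq C.C_1/2$, so $C_1.C_2\geq C.C_1/2\geq m/2$. For large $m$ all of the conditions (1)--(5) hold, the last one because $K_T+C$ is very ample. We now show that the covers allowed for in Proposition~\ref{prop:criterion} do occur.

\begin{proposition}\label{prop:pi1}
Under the assumptions of Theorem~\ref{thm:codim}, suppose that $B$ has at least three components. Then $(\cP_D)_{\reg}$ is not simply connected.
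\end{proposition}

\begin{proof}
The general fibre of $\eta$ is Lagrangian, because Jacobians are Lagrangian in $M^s$ \cite{Be91}. A Lagrangian fibration of a projective symplectic variety is equidimensional \cite[Proposition~17]{Sch}. As $\cP^s$ contains $\eta^{-1}(U')$, its complement in $\cP_D$ has codimension at least $2$, and $\pi_1((\cP_D)_{\reg})=\pi_1(\cP^s)$. So it suffices to find a line bundle of order exactly $2$ on $\cP^s$.

Let $R_1,R_2,R_3$ be distinct components of $\Fix(i)$. Each of them meets the ample curve $D$. Choose coprime integers $a_1,a_2$ such that $\ell=a_1R_1+a_2R_2$ satisfies $\ell.D=0$. We may assume that $a_1$ is odd. Put $N=\cO_S(\ell)$.

A class $u\in K(S)$ with $\chi(u\otimes F)=0$ for $F\in M$ defines a line bundle $\lambda(u)$ on $M^s$ with fibres $\det R\Gamma(u\otimes F)$, and $\lambda$ is additive \cite[Theorem~8.1.5]{HL}. The determinant of a family of one-dimensional sheaves is the line bundle of its Fitting support, so $\lambda(\cO_x)=\supp^*\cO(1)$ for every $x\in S$. Take
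\[
u=[N]-[\cO_S],\qquad u'=[N^{-1}(D)]-[\cO_S(D)].
\]
Since $i^*N\cong N$, relative Serre duality gives $\tau^*\lambda(u)\cong\lambda(u')$. The class $u+u'$ has rank $0$ and trivial determinant, so it is the class of a zero-cycle, of degree $\mathrm{ch}_2(u+u')=\ell^2$. On $\cP^s$, where $\tau$ is the identity, we get $\lambda(u)^{\otimes2}\cong\eta^*\cO(\ell^2)$. As $\ell^2$ is even, we obtain a line bundle
\[
\Lambda=\lambda(u)|_{\cP^s}\otimes\eta^*\cO(-\ell^2/2)
\]
with trivial square.

We check that $\Lambda$ is nontrivial on the Prym variety $P_0\subset J(D)$ of $D\to C$. Under the autoduality $\Pic^0(J(D))\cong J(D)$, the restriction of $\lambda(u)$ to $J(D)$ corresponds to $N|_D$, up to sign. The kernel of the restriction map $\Pic^0(J(D))\to\Pic^0(P_0)$ corresponds to $f^*J(C)$ \cite[\S\S1--3]{Mum}. The natural lift of $i$ to $N|_D$ acts by $-1$ on the fibres over $R_1\cap D$ and by $+1$ on the fibres over $R_3\cap D$. A line bundle pulled back from $C$ has a lift acting trivially over all fixed points, and two lifts differ by a constant. Hence $N|_D\notin f^*J(C)$, and $\Lambda|_{P_0}$ is nontrivial.
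\end{proof}

\begin{remark}
By \cite[Theorem~4.2.2]{Ni}, the curve $B$ has at least three components whenever Nikulin's invariants $(r,a,\delta)$ of $(S,i)$ satisfy $r-a\geq4$. For such a very general pair and $C\sim mH$ with $m$ large, Proposition~\ref{prop:pi1} contradicts the simple connectedness asserted in \cite[Theorem~4.1]{BCG}. The step at fault appears to be in the proof of \cite[Proposition~4.9]{BCG}, where the vanishing cycles on $C$ are all taken to avoid one arc through the branch points. The statement of \cite[Theorem~1.4]{BCG} is not affected, by Theorem~\ref{thm:main}. Proposition~\ref{prop:pi1} does not concern the examples of \cite[\S7]{BCG}, in which $B$ is connected.
\end{remark}

\end{document}
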